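\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=false}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{fact}{Fact}

\title[Smooth renormings with dentable balls]{Smooth renormings with dentable balls and no direction of uniform G\^ateaux smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

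\begin{abstract}
We prove that every $C^k$-smooth norm on an infinite-dimensional Banach space can be approximated by $C^k$-smooth norms which have a dentable unit ball and are not uniformly G\^ateaux in any direction. This removes the separability assumption from a theorem of A. Quilis, and it includes real analytic norms. We determine how large the failure of uniform G\^ateaux smoothness can be, and we show for $2\leq k\leq\infty$ that some such renorming has no extreme points exactly when the space is not reflexive. For $k\leq\infty$ and spaces with a strong Markushevich basis, among them all separable spaces, all reflexive spaces and $c_0(\Gamma)$, we obtain one norm which is dentable and fails to be uniformly G\^ateaux in every direction on all infinite-dimensional subspaces at once.
\end{abstract}
\maketitle

\section{Introduction}

Smoothness of higher order is a local property of a norm, but it places strong restrictions on the rest of its geometry. For instance, Fabian, Whitfield and Zizler \cite{FWZ83} showed that a norm can be both $C^2$-smooth and locally uniformly rotund (LUR) only in a superreflexive space. It is then natural to ask how small the slices of a smooth ball can be, and how far its smoothness can be from being uniform. General references for these topics are \cite{DGZ93,HJ14,GMZ22}.

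Our starting point is the article \cite{Qui23} by Quilis, which answers Problems 52.1.2.1 and 52.1.3.3 in \cite{GMZ22}. Its first theorem states that an infinite-dimensional \emph{separable} Banach space with a $C^k$-smooth norm, $k\in\N\cup\{\infty\}$, has an equivalent $C^k$-smooth norm with a dentable ball which is not uniformly G\^ateaux in any direction. Its second theorem gives such a norm on $c_0(\Gamma)$ which is $C^\infty$-smooth and locally depends on finitely many coordinates (LFC), so that its ball has no extreme points. The proofs rely on the smooth approximation theorems of \cite{HT14} and \cite{FHZ97}, and the lack of a non-separable version of the former is singled out in \cite{Qui23} as the obstacle to a general result. H\'ajek and Quilis \cite{HQ23} later obtained counterparts for rotundity in spaces of arbitrary density.

In this note we remove the separability assumption and strengthen both conclusions. We keep from \cite{Qui23} the idea of placing sharper and sharper tips on the ball along a weak$^*$ null sequence of functionals. Our tips are built from compositions of the given norm with rank one perturbations of the identity, so they are smooth from the outset and no approximation theorem is needed. To reach all subspaces we use a second construction: a convex function, defined by recursion along a tree, which selects large coordinates of a point until the point has been located with a prescribed accuracy. Only finitely many steps matter near each point, and hence the function is smooth.

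Let us state the results. As usual, $C^\omega$ stands for real analytic.

\begin{thmx}
\label{ThmA}
Let $k\in\N\cup\{\infty,\omega\}$, and let $(X,\|\cdot\|)$ be an infinite-dimensional Banach space whose norm is $C^k$-smooth. Then $\|\cdot\|$ can be approximated by $C^k$-smooth norms which have a dentable unit ball and are not uniformly G\^ateaux in any direction. If $\|\cdot\|$ is LFC, so are these norms.
\end{thmx}

For example, $c_0$ has an analytic norm (see \cite{DFH98}), and therefore it has an analytic norm with a dentable ball.

The failure of uniform G\^ateaux smoothness of a norm $\vertiii{\cdot}$ in a direction $h$ is measured by
$$\rho(\vertiii{\cdot},h)=\inf_{t>0}\ \sup_{\vertiii{x}=1}\frac{\vertiii{x+th}+\vertiii{x-th}-2}{t},$$
which always lies between $0$ and $2\vertiii{h}$. The second theorem identifies the optimal constant.

\begin{thmx}
\label{ThmB}
Let $k$ and $(X,\|\cdot\|)$ be as in Theorem \ref{ThmA}, and let $0<\theta<1$. Then $X$ has an equivalent $C^k$-smooth norm $\vertiii{\cdot}$ with a dentable unit ball, LFC if $\|\cdot\|$ is, such that
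$$\rho(\vertiii{\cdot},h)\geq 2\theta\vertiii{h}\qquad\text{for all }h\in X.$$
On the other hand, every Fr\'echet smooth norm satisfies $\rho(\vertiii{\cdot},h)<2\vertiii{h}$ for all $h\neq0$.
\end{thmx}

Next we characterize the spaces in which the extreme points can be removed.

\begin{thmx}
\label{ThmC}
Let $2\leq k\leq\infty$, and let $X$ be a Banach space with a $C^k$-smooth norm. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an equivalent $C^k$-smooth norm which is not uniformly G\^ateaux in any direction and whose unit ball is dentable and has no extreme points.
\item[(ii)] $X$ is not reflexive.
\item[(iii)] $X$ contains an isomorphic copy of $c_0$.
\end{itemize}
The implication from {\rm(iii)} to {\rm(i)} also holds for $k=1$.
\end{thmx}

A subspace may stay away from all the tips used in these results. The last theorem shows that the conclusion of Theorem \ref{ThmA} can nevertheless be made hereditary. Its hypothesis is met by all separable spaces \cite{Ter94} and, more generally, by all weakly Lindel\"of determined spaces \cite[Chapter 5]{HMVZ08}. In particular it covers the spaces in both theorems of \cite{Qui23}.

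\begin{thmx}
\label{ThmD}
Let $k\in\N\cup\{\infty\}$, and let $(X,\|\cdot\|)$ be an infinite-dimensional Banach space with a strong Markushevich basis whose norm is $C^k$-smooth. Let $\varepsilon\colon S_{\|\cdot\|}\to(0,\infty)$ be locally bounded away from $0$. Then $\|\cdot\|$ can be approximated by $C^k$-smooth norms $\vertiii{\cdot}$, LFC if $\|\cdot\|$ is, such that:
\begin{itemize}
\item[(i)] For every infinite-dimensional closed subspace $Y\subset X$, the unit ball of $(Y,\vertiii{\cdot})$ is dentable, and the norm of this space is not uniformly G\^ateaux in any direction.
\item[(ii)] Every $x\in S_{\vertiii{\cdot}}$ belongs to a slice of $B_{\vertiii{\cdot}}$ of diameter less than $\varepsilon(x/\|x\|)$.
\end{itemize}
\end{thmx}

If $k\geq2$ and $X$ is not superreflexive, the condition on $\varepsilon$ is also necessary for (ii); see Proposition \ref{PropOptimal}. The closest earlier result to (ii) is due to H\'ajek and Proch\'azka \cite{HP14}: a weakly Lindel\"of determined space with a $C^k$-smooth norm has a $C^1$-smooth LUR norm which is a limit of $C^k$-smooth norms. In Theorem \ref{ThmD} the small slices belong to the $C^k$-smooth norm itself. We also point out that $C^k$-smooth norms, $k\leq\infty$, are dense among all equivalent norms in separable spaces which have one \cite{HT14} and in $c_0(\Gamma)$ \cite{BS16}. In these spaces Theorems \ref{ThmA} and \ref{ThmD} therefore approximate every equivalent norm.

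We have not settled the case $k=1$ of the equivalence in Theorem \ref{ThmC}, nor the following question.

\begin{question}
Does part (i) of Theorem \ref{ThmD} hold without a strong Markushevich basis? Does it hold for $k=\omega$?
\end{question}

The note is organized as follows. Section 2 collects notation and standard tools. Section 3 contains the basic constructions and their estimates. In Section 4 we assemble them to prove the four theorems.

\section{Notation and preliminaries}

Banach spaces are real. The starting norm of $X$ is $\|\cdot\|$, and we use the same symbol for its dual norm and for operator norms. Other norms are denoted by $\vertiii{\cdot}$ or by capital letters. The closed unit ball and the unit sphere of a norm $M$ are $B_M$ and $S_M$, and $B(x,r)$ is a closed ball of the starting norm. A norm is \emph{$C^k$-smooth} if it is of class $C^k$ on $X\setminus\{0\}$. We say that $\|\cdot\|$ \emph{can be approximated} by norms of some class if for each $\delta>0$ the class contains a norm $M$ with $\|\cdot\|\leq M\leq(1+\delta)\|\cdot\|$.

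A \emph{slice} of $B_M$ is a non-empty set $\{x\in B_M\colon f(x)>a\}$ with $f\in X^*$ and $a\in\R$. Its diameter is computed in $M$. The ball is \emph{dentable} if it has slices of arbitrarily small diameter.

A biorthogonal system $\{e_\gamma;f_\gamma\}_{\gamma\in\Gamma}$ in $X\times X^*$ is a \emph{strong Markushevich basis} if
$$x\in\overline{\operatorname{span}}\{e_\gamma\colon f_\gamma(x)\neq0\}\qquad\text{for every }x\in X.$$
We always normalize so that $\|f_\gamma\|=1$. Then $Tx=(f_\gamma(x))_{\gamma\in\Gamma}$ defines an injective operator $T\colon X\to c_0(\Gamma)$ of norm $1$.

We quote the following results. Recall that a \emph{bump} is a non-zero real function with bounded support.

\begin{theorem}
\label{ThmKnown}
Let $X$ be an infinite-dimensional Banach space.
\begin{itemize}
\item[(a)] {\rm(Josefson, Nissenzweig; see \cite[Chapter XII]{Die84})} The unit sphere of $X^*$ contains a weak$^*$ null sequence.
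\item[(b)] {\rm(\cite{HS80})} If $X$ has an equivalent G\^ateaux smooth norm, then the unit ball of $X^*$ is weak$^*$ sequentially compact.
\item[(c)] {\rm(\cite{FWZ83}; see \cite[Section V.3]{DGZ93})} If $X$ admits a bump with Lipschitz derivative, then $X$ is superreflexive. The same is true if $X$ has a $C^2$-smooth norm and does not contain $c_0$.
\end{itemize}
\end{theorem}

Let $Z$ be a closed subspace of $X$. A function $F$ on an open subset of $X$ is \emph{LFC along $Z$} if each point of its domain has a neighborhood $W$ for which there are $g_1,\dots,g_m\in X^*$ such that
$$F(y)=F(y')\quad\text{whenever }y,y'\in W\text{ and }y-y'\in Z\cap\ker g_1\cap\dots\cap\ker g_m.$$
For norms this is required on $X\setminus\{0\}$. The case $Z=X$ is the usual LFC property, and the case $Z=\{0\}$ is no restriction. If a norm is LFC along an infinite-dimensional subspace, then each point of its sphere is the midpoint of a segment in the sphere, so its ball has no extreme points.

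To treat all cases together, we fix $k$ and $Z$, with $Z=\{0\}$ if $k=\omega$. We call a function or a norm \emph{regular} if it is $C^k$-smooth and LFC along $Z$. Bounded linear functionals are regular. So are locally finite sums of regular functions, and $C^k$-smooth functions of finitely many regular functions. Regularity is also preserved by composition with maps $x\mapsto\pm x+Ax+v$, where $A$ is a bounded operator of finite rank and $v\in X$.

The next lemma is the standard way to pass from convex functions to norms.

\begin{lemma}
\label{LemMink}
Let $U\subset X$ be open, convex and symmetric. Let $\Phi\colon U\to\R$ be continuous, convex, even, and regular on $U\setminus\{0\}$, with $\Phi(0)<1$. Suppose that $B=\{x\in U\colon\Phi(x)\leq1\}$ is bounded and closed in $X$. Then $B$ is the unit ball of an equivalent regular norm $M$, and $S_M=\{\Phi=1\}$. For $x\in S_M$, the derivative $\Phi'(x)$ is a positive multiple of $M'(x)$.
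\end{lemma}
\begin{proof}
The set $B$ is a bounded symmetric convex body. Since $\Phi$ is continuous and convex and $\Phi(0)<1$, its boundary is $\{\Phi=1\}$. On this boundary, $\Phi'(x)x\geq\Phi(x)-\Phi(0)>0$. The implicit function theorem, in its analytic version if $k=\omega$, applied to $\Phi(y/M(y))=1$ shows that $M$ is $C^k$-smooth and that $\Phi'(x)=(\Phi'(x)x)M'(x)$ on $S_M$.

Let $g_1,\dots,g_m$ witness that $\Phi$ is LFC along $Z$ at $x\in S_M$. If $y,y'$ are close to $x$ and $y-y'\in Z\cap\bigcap_i\ker g_i$, then $\Phi(y'/M(y))=\Phi(y/M(y))=1$. Hence $M(y')=M(y)$.
\end{proof}

For a norm $M$ and $t>0$ we write, following \cite{Qui23},
$$D(M,x,h,t)=\frac{M(x+th)+M(x-th)-2M(x)}{t}.$$
This quotient is non-negative and non-decreasing in $t$. Thus $M$ is uniformly G\^ateaux in the direction $h\neq0$ if and only if $\rho(M,h)=0$. Also, $\rho(M,\lambda h)=|\lambda|\rho(M,h)$.

\begin{fact}
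\label{FactRho}
Let $M$ be a norm and let $h\in X$.
\begin{itemize}
\item[(i)] If $\liminf_n M(x_n)>0$ and $\liminf_n D(M,x_n,h,t)\geq a$ for all $0<t\leq1$, then $\rho(M,h)\geq a$.
\item[(ii)] If $M$ is the sum of a norm $N$ and a seminorm, then $\rho(M,h)\geq\rho(N,h)$.
\end{itemize}
\end{fact}
\begin{proof}
Both follow from the fact that $D(M,x/M(x),h,t/c)\geq D(M,x,h,t)$ whenever $M(x)\geq c>0$.
\end{proof}

Fix for the rest of the note a convex $C^\infty$-smooth function $\phi\colon\R\to[0,\infty)$ which vanishes exactly on $(-\infty,1/2]$ and satisfies $\phi(1)=1$. Note that $\phi'>0$ on $(1/2,\infty)$. For a set $I$ and $u\in\ell_\infty(I)$, put
$$|u|_\phi=\inf\Big\{\lambda>0\colon\sum_{i\in I}\phi(|u_i|/\lambda)\leq1\Big\}.$$
This is a lattice norm, and $\|u\|_\infty\leq|u|_\phi\leq2\|u\|_\infty$. On $c_0(I)$ the sum $\sum_i\phi(|u_i|)$ is locally finite, so $|\cdot|_\phi$ is $C^\infty$-smooth and LFC there by Lemma \ref{LemMink}. This is the classical construction of Kuiper (see \cite{BF66}). Directly from the definition, for a non-empty finite set $J\subset I$ we have
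\begin{equation}
\label{EqFinite}
|u|_\phi=|(u_i)_{i\in J}|_\phi\qquad\text{if}\quad\sup_{i\notin J}|u_i|\leq\tfrac12\max_{i\in J}|u_i|.
\end{equation}

Finally, if a convex function $F$ is differentiable at $x$, we write
$$\Delta_F(x,y)=F(y)-F(x)-F'(x)(y-x)\geq0.$$
This expression is additive in $F$. For a norm $M$ it equals $M(y)-M'(x)y$.

\section{Renormings with prescribed local behavior}

This section contains three independent constructions. The first is used in Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC}, and the other two in Theorem \ref{ThmD}.

\subsection{A norm with a sequence of tips}

Let $N$ and $G$ be equivalent regular norms on $X$. Let $(f_n)$ be a weak$^*$ null sequence in $X^*$, and let $(x_n)$ be a bounded sequence in $X$ with $f_n(x_n)=1$. Put $P_nx=x-f_n(x)x_n$, and consider the equivalent norm
\begin{equation}
\label{EqQ}
Q(x)=\max\Big\{N(x),\ \sup_{n\in\N}\big(|f_n(x)|+G(P_nx)\big)\Big\}.
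\end{equation}
The set $\{|f_n|+G\circ P_n\leq1\}$ is a double cone with vertices $\pm x_n$. These vertices survive in $B_Q$ under the following condition:
\begin{equation}
\label{EqSep}
\text{there is }c<1\text{ with }N(x_n)\leq c\text{ and }|f_m(x_n)|+G(P_mx_n)\leq c\text{ for all }m\neq n.
\end{equation}
We now smooth $Q$ so that the rounding at $x_n$ becomes negligible as $n$ grows.

\begin{proposition}
\label{PropTips}
Suppose that $G\leq\alpha Q$ for some $\alpha<1$. For every $\varepsilon>0$ there is a regular norm $M$ with $Q\leq M\leq(1+\varepsilon)Q$. If \eqref{EqSep} holds, $M$ can be chosen so that $M(x_n)\to1$.
\end{proposition}
\begin{proof}
Fix $b<1$ with $b\geq(1+\varepsilon/2)/(1+\varepsilon)$. If \eqref{EqSep} holds, we decrease $\varepsilon$ beforehand and also require that $b\geq(1+\varepsilon/2)c$. Take $p>0$ so large that
\begin{equation}
\label{EqP}
3\sum_{n=1}^\infty e^{-pn(1-b)}\leq\frac12.
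\end{equation}
Choose $\eta_n\in(0,1)$ such that $\sigma_n=\eta_nG(x_n)\leq\varepsilon/(4n)$, and define
$$T_nx=P_nx+\eta_nf_n(x)x_n,\qquad q_n^\pm(x)=\pm(1+\sigma_n)f_n(x)+G(T_nx).$$
The operator $T_n$ is a rank one perturbation of the identity, and it is injective because $f_n(T_nx)=\eta_nf_n(x)$. Hence the convex functions $q_n^\pm$ are regular on $X\setminus\{0\}$. Since $|G(T_nx)-G(P_nx)|\leq\sigma_n|f_n(x)|$, we have
\begin{equation}
\label{EqQn}
|f_n|+G\circ P_n\leq\max\{q_n^+,q_n^-\}\leq(1+2\sigma_n)\big(|f_n|+G\circ P_n\big).
\end{equation}

Let $\psi(t)=e^t$ if $k=\omega$, and $\psi(t)=\phi(1+t)$ otherwise. In both cases $\psi$ is non-negative, convex and non-decreasing, with $\psi(t)>1$ for $t>0$ and $\psi(t)\leq e^t$ for $t\leq0$. On $U=\{G<1\}$ define
$$\Phi(x)=\psi\big(p(N(x)-1)\big)+\sum_{n=1}^\infty\sum_\pm\psi\big(pn(q_n^\pm(x)-1)\big).$$

Fix $x\in U$ and a number $a$ with $G(x)<a<1$. The functions $q_n^\pm$ are equi-Lipschitz, and $q_n^\pm(x)\to G(x)$ because $f_n(x)\to0$. Thus there is a neighborhood of $x$ on which $q_n^\pm<a$ for all large $n$. The series converges uniformly there, so $\Phi$ is continuous, convex and even on $U$. If $k\neq\omega$, only finitely many terms are non-zero on that neighborhood, and so $\Phi$ is regular on $U\setminus\{0\}$.

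Suppose that $k=\omega$ and $x\neq0$, and take $a'$ with $G(x)<a'<a$. The norm $G$ has a holomorphic extension with real part less than $a'$ on some ball centered at $x$ in the complexification of $X$. The sequences $(T_n)$ and $(f_n)$ are bounded, $T_nx\to x$ and $f_n(x)\to0$. Hence there is a smaller complex ball, independent of $n$, on which $q_n^\pm$ has a holomorphic extension with real part less than $a$ for all large $n$. The corresponding terms of the series have modulus at most $e^{-pn(1-a)}$ on this ball. A tail of the series therefore converges uniformly to a holomorphic function, and $\Phi$ is analytic near $x$.

Let $B=\{x\in U\colon\Phi(x)\leq1\}$. If $x\in B$, then $Q(x)\leq1$ by \eqref{EqQn}, and so $G(x)\leq\alpha$. It follows that $B$ is bounded and closed in $X$. Conversely, if $Q(x)\leq1/(1+\varepsilon)$, then $x\in U$, and $N(x)$ and all the numbers $q_n^\pm(x)$ are at most $b$. Thus $\Phi(x)\leq1/2$ by \eqref{EqP}. Lemma \ref{LemMink} now gives a regular norm $M$ with $Q\leq M\leq(1+\varepsilon)Q$.

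Finally, assume \eqref{EqSep}. Since $P_nx_n=0$, we have $M(x_n)\geq Q(x_n)=1$. Fix $0<s<1$; then $sx_n\in U$. By \eqref{EqSep} and \eqref{EqQn}, $N(sx_n)\leq b$ and $q_m^\pm(sx_n)\leq b$ for $m\neq n$, while $q_n^\pm(sx_n)\leq s(1+2\sigma_n)$. For large $n$ this gives
$$\Phi(sx_n)\leq\frac12+2e^{-pn(1-s(1+2\sigma_n))}\leq1.$$
Hence $\limsup_nM(x_n)\leq1/s$ for every $s<1$.
\end{proof}

\begin{lemma}
\label{LemEstimates}
Let $M\geq Q$ be an equivalent norm with $M(x_n)\to1$. Then $B_M$ is dentable, and $\rho(M,h)\geq2G(h)$ for all $h\in X$.
\end{lemma}
\begin{proof}
For $t>0$ we have $M(x_n\pm th)\geq|1\pm tf_n(h)|+tG(P_nh)$. Therefore
$$D(M,x_n,h,t)\geq2G(P_nh)-\frac{2(M(x_n)-1)}{t}.$$
The right-hand side tends to $2G(h)$, and Fact \ref{FactRho} applies.

Let $\delta>0$. For large $n$, the set $\{x\in B_M\colon f_n(x)>1-\delta\}$ contains $x_n/M(x_n)$. Each of its points satisfies $|f_n(x)|+G(P_nx)\leq1$, and hence
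$$G(x-x_n)\leq G(P_nx)+(1-f_n(x))G(x_n)\leq\delta\Big(1+\sup_mG(x_m)\Big).$$
Since $G$ is an equivalent norm, $B_M$ is dentable.
\end{proof}

\subsection{Edges in every subspace of $c_0(\Gamma)$}

Although $|\cdot|_\phi$ is smooth, it behaves like a maximum on vectors with many large coordinates. Such vectors exist in every infinite-dimensional subspace.

\begin{lemma}
\label{LemEdges}
Let $E$ be an infinite-dimensional linear subspace of $c_0(\Gamma)$, not necessarily closed, and let $w\in E$ with $|w|_\phi=1$. There is a sequence $(b_n)_{n\geq3}$ in $E$ such that:
\begin{itemize}
\item[(i)] $\|b_n\|_\infty\leq\frac12+\frac1n$, and at least $n$ coordinates of $b_n$ have modulus at least $\frac12-\frac1n$.
\item[(ii)] $|\lambda w+b_n|_\phi\to\max\{|\lambda|,1\}$ for every $\lambda\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $n\geq3$, and let $J_0=\{\gamma\colon|w(\gamma)|\geq1/n\}$. Since $E$ is infinite-dimensional, we can successively choose $a_1,\dots,a_n\in E$ and finite sets $J_0\subset J_1\subset\dots\subset J_n$ such that
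$$\|a_j\|_\infty=\tfrac12,\qquad a_j=0\text{ on }J_{j-1},\qquad|a_j|<n^{-2}\text{ outside }J_j.$$
At each coordinate, at most one of these vectors has modulus at least $n^{-2}$. Moreover, $a_j$ attains its norm in $J_j\setminus J_{j-1}$. Thus $b_n=a_1+\dots+a_n$ satisfies (i).

Let $w_n$ agree with $w$ on $J_0$ and vanish elsewhere. Then $w_n\to w$, so it suffices to prove (ii) with $w_n$ in place of $w$. Note that $w_n$ and $b_n$ have disjoint supports. If $\mu>\max\{|\lambda|,1\}$, then $\|b_n\|_\infty/\mu\leq1/2$ for large $n$. The coordinates of $b_n$ then contribute nothing to the sum which tests $\mu$, and we get $|\lambda w_n+b_n|_\phi\leq\mu$.

For the lower estimate, the lattice property gives
$$|\lambda w_n+b_n|_\phi\geq\max\{|\lambda|\,|w_n|_\phi,\,|b_n|_\phi\}.$$
Here $|w_n|_\phi\to1$. Also $\liminf_n|b_n|_\phi\geq1$, because $n\phi\big((\frac12-\frac1n)/\mu\big)\to\infty$ for every $0<\mu<1$.
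\end{proof}

\subsection{A convex function which locates points}

The principle of first selecting the large coordinates of a vector, and then comparing the vector with their span, goes back to the LUR renormings of Troyanski \cite{Tro71} and Zizler \cite{Ziz84}. Composing a smooth lattice norm with convex coordinates for this purpose is a device found in \cite{HP14}. Those constructions add infinitely many terms, which in general destroys $C^2$-smoothness. We nest the terms instead, so that each of them can switch off all its successors.

\begin{proposition}
\label{PropTree}
Let $k\neq\omega$. Suppose that $\|\cdot\|$ is regular and that $X$ has a strong Markushevich basis $\{e_\gamma;f_\gamma\}_{\gamma\in\Gamma}$. Let $\varepsilon\colon X\to(0,\infty)$ be locally bounded away from $0$, and put $U=\{x\colon\|x\|<2\}$. Then there is a regular convex function $F\colon U\to[0,1]$ such that, for every $x\in U$ and every sequence $(y_j)$ in $U$,
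\begin{equation}
\label{EqLocate}
\Delta_F(x,y_j)\to0\quad\Longrightarrow\quad\limsup_j\|y_j-x\|\leq\varepsilon(x).
\end{equation}
\end{proposition}
\begin{proof}
For $v\in X$ put
$$r(v)=\tfrac12\sup\{r\in(0,1]\colon\varepsilon\geq4r\text{ on }B(v,2r)\}>0.$$
Then
\begin{equation}
\label{EqR1}
\|x-v\|\leq2r(v)\quad\Longrightarrow\quad4r(v)\leq\varepsilon(x).
\end{equation}
If $0<a\leq1$ and $\varepsilon\geq4a$ on $B(x,3a)$, then $r\geq a/2$ on $B(x,a)$. Consequently, for every $x$,
\begin{equation}
\label{EqR2}
\|x-v\|<r(v)\quad\text{for all }v\text{ sufficiently close to }x.
\end{equation}

Add a new symbol $*$ to $\Gamma$, with $e_*=0$ and $f_*=0$. Let $\mathcal T$ be the tree of all finite sequences in $\Gamma\cup\{*\}$ in which no element of $\Gamma$ is repeated, including the empty sequence. For $s\in\mathcal T$, let $I_s$ consist of $*$ and of the elements of $\Gamma$ which do not occur in $s$. The immediate successors of $s$ are the sequences $si$ with $i\in I_s$.

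Fix rational numbers $a_{n,l}$, $1\leq l\leq n$, such that every finitely supported rational sequence equals $(a_{n,1},\dots,a_{n,n},0,0,\dots)$ for infinitely many $n$. For $s=(i_1,\dots,i_n)\in\mathcal T$ define
$$v_s=\sum_{l=1}^na_{n,l}e_{i_l},\qquad r_s=r(v_s),\qquad\delta_s=\frac1{n+1}.$$
Choose $c_s>0$ such that $c_s\phi\leq1$ and $c_s\phi'\leq1$ on the interval $[0,1+(2+\|v_s\|)/(4r_s)]$.

We look for convex functions $F_s\colon U\to[0,1]$, $s\in\mathcal T$, which satisfy
\begin{equation}
\label{EqSystem}
F_s(x)=c_s\,\phi\left(\frac{\|x-v_s\|}{4r_s}+\frac{H_s(x)}{40}\right),\qquad H_s(x)=\big|(u_{s,i}(x))_{i\in I_s}\big|_\phi,
\end{equation}
where
$$u_{s,*}=4\delta_s+\delta_sF_{s*},\qquad u_{s,\gamma}=f_\gamma^2+\delta_sF_{s\gamma}\quad(\gamma\in I_s\cap\Gamma).$$
Given any family of convex functions $F_s\colon U\to[0,1]$, the functions $u_{s,i}$ are convex with values in $[0,5]$. Since $|\cdot|_\phi$ is a lattice norm, $H_s$ is convex with values in $[0,10]$. Thus the right-hand side of the first equation in \eqref{EqSystem} defines another such family. By the choice of $c_s$, this transformation is a contraction, with constant $1/20$, for the complete metric $\sup_s\sup_U|F_s-\widetilde F_s|$. Let $(F_s)$ be its fixed point. Each $F_s$ is continuous, being convex and bounded on an open set. We will show that $F=F_\emptyset$ has the required properties.

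Fix $x\in U$ for the rest of the proof, and put
$$J_s=\Big\{i\in I_s\colon u_{s,i}(x)\geq\tfrac12\sup_{i'\in I_s}u_{s,i'}(x)\Big\}.$$

\begin{claim}
\label{Claim1}
The set $J_s$ is finite, and $H_s(y)=|(u_{s,i}(y))_{i\in J_s}|_\phi$ for all $y$ near $x$.
\end{claim}
\begin{proof}
All but finitely many $\gamma$ satisfy $|f_\gamma(x)|<\sqrt{\delta_s}/4$. For these $\gamma$ we have $u_{s,\gamma}(y)<5\delta_s/4$ whenever $\|y-x\|<\sqrt{\delta_s}/4$. Since $u_{s,*}\geq4\delta_s$, the set $J_s$ is finite and the supremum in its definition is attained in $J_s$. Near $x$ we have $\max_{i\in J_s}u_{s,i}(y)>3\delta_s$, which is more than twice the above bound. For each of the finitely many remaining $i'\notin J_s$, the inequality $u_{s,i'}<\frac12\max_{i\in J_s}u_{s,i}$ holds at $x$, and hence near $x$. Now apply \eqref{EqFinite}.
\end{proof}

Write $s\to si$ if $\|x-v_s\|\geq r_s$ and $i\in J_s$.

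\begin{claim}
\label{Claim2}
There is no infinite chain for the relation $\to$.
\end{claim}
\begin{proof}
Otherwise there is a sequence $(i_n)$ whose initial segments $s_n=(i_1,\dots,i_n)$ satisfy $s_n\to s_{n+1}$ for all large $n$. No element of $\Gamma$ is repeated in it and $Tx\in c_0(\Gamma)$, so $f_{i_n}(x)$ tends to $0$. If $\gamma\in\Gamma$ does not occur in the sequence, then for large $n$
$$f_\gamma(x)^2\leq u_{s_n,\gamma}(x)\leq2u_{s_n,i_{n+1}}(x)\leq2f_{i_{n+1}}(x)^2+10\delta_{s_n}.$$
Hence $f_\gamma(x)=0$. Since the basis is strong, $x\in\overline{\operatorname{span}}\{e_{i_n}\colon n\in\N\}$. By the choice of the numbers $a_{n,l}$, a subsequence of $(v_{s_n})$ converges to $x$. Then \eqref{EqR2} gives $\|x-v_{s_n}\|<r_{s_n}$ for infinitely many $n$, a contradiction.
\end{proof}

Call $s$ \emph{good} if $F_s$ is regular near $x$ and satisfies \eqref{EqLocate} at $x$. We prove that $s$ is good provided that every $si$ with $s\to si$ is good. This will finish the proof, since a node which is not good would then start an infinite chain, contrary to Claim \ref{Claim2}.

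We first check regularity. If $\|x-v_s\|<r_s$, the argument of $\phi$ in \eqref{EqSystem} is less than $1/2$ near $x$, so $F_s$ vanishes near $x$. Otherwise $x\neq v_s$, and $F_{si}$ is regular near $x$ for every $i\in J_s$. The norm $|\cdot|_\phi$ is $C^\infty$-smooth on $\R^{J_s}\setminus\{0\}$, so $H_s$ and $F_s$ are regular near $x$ by Claim \ref{Claim1}.

Now let $\Delta_{F_s}(x,y_j)$ tend to $0$. Suppose first that $F_s(x)=0$. Then $x$ is a minimum of $F_s$, and so $F_s(y_j)=\Delta_{F_s}(x,y_j)$ tends to $0$. By \eqref{EqSystem}, $\|x-v_s\|\leq2r_s$ and $\limsup_j\|y_j-v_s\|\leq2r_s$. From \eqref{EqR1} we obtain
$$\limsup_j\|y_j-x\|\leq4r_s\leq\varepsilon(x).$$

Suppose next that $F_s(x)>0$. Then $\|x-v_s\|\geq r_s$, and the argument $t$ of $\phi$ in \eqref{EqSystem} satisfies $\phi'(t)>0$. Let $(\beta_i)_{i\in J_s}$ be the gradient of $|\cdot|_\phi$ on $\R^{J_s}$ at the point $(u_{s,i}(x))_{i\in J_s}$, whose coordinates are positive. The numbers $\beta_i$ are non-negative and not all zero. For every $y\in U$,
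$$H_s(y)\geq\big|(u_{s,i}(y))_{i\in J_s}\big|_\phi\geq\sum_{i\in J_s}\beta_iu_{s,i}(y),$$
and the two extreme members have the same value and the same derivative at $x$. Using also the tangent line of $\phi$ at $t$, we get
$$\Delta_{F_s}(x,y)\geq\frac{c_s\phi'(t)}{40}\,\Delta_{H_s}(x,y)\geq\frac{c_s\phi'(t)\delta_s}{40}\sum_{i\in J_s}\beta_i\,\Delta_{F_{si}}(x,y).$$
Hence $\Delta_{F_{si}}(x,y_j)$ tends to $0$ for some $i\in J_s$. Since $si$ is good, $\limsup_j\|y_j-x\|\leq\varepsilon(x)$.
\end{proof}

\section{Constructing the final norms}

We will prove Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmD} in a slightly more general form: if the starting norm is regular, then so is the new one. The positions of the tips come from the following standard consequence of the Josefson--Nissenzweig theorem.

\begin{lemma}
\label{LemBio}
Every infinite-dimensional Banach space has a biorthogonal system $\{z_n;g_n\}_{n\in\N}$ such that $\|g_n\|=1$, $\|z_n\|\leq3$, and $(g_n)$ is weak$^*$ null.
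\end{lemma}
\begin{proof}
Let $(u_m)$ be a weak$^*$ null sequence of norm one functionals. Suppose that $z_i$ and $g_i$ have been chosen for $i<n$, and let $E=\operatorname{span}\{g_i\colon i<n\}$.

We have $\liminf_m\operatorname{dist}(u_m,E)\geq1/2$. Indeed, suppose that $w_m\in E$ and $\|u_m-w_m\|\leq d<1/2$ along a subsequence. We may assume that $w_m\to w$ in norm. Then $\|w\|\leq d$ by weak$^*$ lower semicontinuity, which leads to $1\leq2d$.

The functional $u_m-\sum_{i<n}u_m(z_i)g_i$ vanishes at $z_1,\dots,z_{n-1}$, and its distance to $u_m$ tends to $0$. Normalize it for some large $m_n\geq n$ to obtain $g_n$ with $\|g_n-u_{m_n}\|<1/n$ and $\operatorname{dist}(g_n,E)>1/3$. This distance is the norm of $g_n$ on $\bigcap_{i<n}\ker g_i$. So that subspace contains a vector $z_n$ with $g_n(z_n)=1$ and $\|z_n\|\leq3$. The resulting sequence $(g_n)$ is weak$^*$ null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
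Let $0<s<1/4$, and take $\{z_n;g_n\}$ from Lemma \ref{LemBio}. Choose $y_n$ with $g_n(y_n)=1$ and $\|y_n\|\leq1+s$, and put
$$x_n=\frac{(1-s)y_n+sz_n}{1+4s},\qquad f_n=(1+4s)g_n.$$
Then $(f_n)$ is weak$^*$ null, and
$$f_n(x_n)=1,\qquad\|x_n\|\leq\frac{1+3s}{1+4s},\qquad|f_m(x_n)|\leq1-s^2\quad(m\neq n).$$
Also $\|P_n\|\leq3$. Define $Q$ by \eqref{EqQ} with $N=\|\cdot\|$ and $G=\frac{s^2}{6}\|\cdot\|$. We have $G\leq\frac{s^2}{6}Q$ and $G\circ P_n\leq\frac{s^2}{2}\|\cdot\|$. It follows that $\|\cdot\|\leq Q\leq(1+5s)\|\cdot\|$, and that \eqref{EqSep} holds with
$$c=\max\left\{\frac{1+3s}{1+4s},\ 1-\frac{s^2}{2}\right\}.$$
Proposition \ref{PropTips} provides a regular norm $\vertiii{\cdot}$ with
$$\|\cdot\|\leq Q\leq\vertiii{\cdot}\leq(1+s)(1+5s)\|\cdot\|\qquad\text{and}\qquad\vertiii{x_n}\to1.$$
By Lemma \ref{LemEstimates}, its ball is dentable and $\rho(\vertiii{\cdot},h)\geq\frac{s^2}{3}\|h\|$ for all $h$. As $s$ is arbitrarily small, the theorem is proved.
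\end{proof}

To get the optimal constant, the norm $G$ which shapes the tips has to be almost the final norm itself. We achieve this by iteration.

\begin{proof}[Proof of Theorem \ref{ThmB}]
With $\{z_n;g_n\}$ as in Lemma \ref{LemBio}, put $x_n=z_n/6$ and $f_n=6g_n$. By biorthogonality, a product of $j$ of the projections $P_n$ has norm at most $1+3j$. Fix $\tau\in(\theta,1)$ and $\eta>0$ such that $\tau(1+\eta)<1$ and $\theta(1+\eta)^3\leq\tau$. For an equivalent norm $R$ define
$$\mathcal SR=\max\Big\{\|\cdot\|,\ \sup_n\big(|f_n|+\tau R\circ P_n\big)\Big\}.$$
Let $R_0=\|\cdot\|$ and $R_{j+1}=\mathcal SR_j$. The map $\mathcal S$ is monotone, so the sequence $(R_j)$ is non-decreasing. We have $R_1\leq10\|\cdot\|$ and
$$R_{j+1}(x)-R_j(x)\leq\tau\sup_n(R_j-R_{j-1})(P_nx)\qquad(j\geq1).$$
Iterating this gives $R_{j+1}-R_j\leq10\tau^j(1+3j)\|\cdot\|$. We may therefore fix $L$ with $R_{L+1}\leq(1+\eta)R_L$. Moreover, $R_{j+1}(x_n)=\max\{1,\tau R_j(x_n)\}$, so that $R_j(x_n)\leq1$ for all $j$ and $n$.

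We show by induction that each $R_j$ can be approximated by regular norms. This is clear for $j=0$. Let $H$ be a regular norm with $R_j\leq H\leq(1+\kappa)R_j$, where $0<\kappa\leq\eta$. The norm \eqref{EqQ} associated with $N=\|\cdot\|$ and $G=\tau H$ is $Q=\mathcal SH$. It satisfies
$$R_{j+1}\leq Q\leq(1+\kappa)R_{j+1}\qquad\text{and}\qquad G\leq\tau(1+\eta)Q.$$
Proposition \ref{PropTips} gives a regular norm $M$ with $R_{j+1}\leq Q\leq M\leq(1+\kappa)^2R_{j+1}$, which completes the induction.

Now perform this step with $j=L$ and $\kappa=\eta$. Condition \eqref{EqSep} holds, because $\|x_n\|\leq1/2$ and
$$|f_m(x_n)|+G(P_mx_n)=\tau H(x_n)\leq\tau(1+\eta)<1\qquad(m\neq n).$$
Hence we may assume that $M(x_n)\to1$. We have $M\leq(1+\eta)^3R_L\leq(1+\eta)^3H$. By Lemma \ref{LemEstimates}, $B_M$ is dentable and
$$\rho(M,h)\geq2\tau H(h)\geq2\theta M(h)\qquad\text{for all }h\in X.$$
So $\vertiii{\cdot}=M$ is the desired norm.

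For the last assertion, let $M$ be a Fr\'echet smooth norm, and suppose that $M(h)=1$ and $\rho(M,h)=2$. There are $y_n\in S_M$ and $t_n\downarrow0$ with $D(M,y_n,h,t_n)\to2$. Let $u_n^\pm$ be norm one functionals which norm $y_n\pm t_nh$. Then $D(M,y_n,h,t_n)\leq(u_n^+-u_n^-)(h)$, so $\pm u_n^\pm(h)\to1$. By \v{S}mulyan's criterion \cite[Theorem I.1.4]{DGZ93}, both $u_n^+$ and $-u_n^-$ converge in norm to $M'(h)$. Thus $u_n^++u_n^-\to0$ in norm. This is impossible, since $u_n^\pm(y_n)\geq1-2t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
By the Krein--Milman theorem, (i) implies (ii). By Theorem \ref{ThmKnown}(c), (ii) implies (iii).

Assume (iii), and allow $k=1$. We begin with the well-known argument which produces a complemented copy of $c_0$. Let $(e_n)$ be a sequence in $X$ equivalent to the canonical basis of $c_0$. Extend its coordinate functionals to a bounded sequence $(g_n)$ in $X^*$. By Theorem \ref{ThmKnown}(b), after passing to a subsequence we may assume that $(g_n)$ is weak$^*$ convergent. The functionals $h_n=g_{2n}-g_{2n+1}$ are weak$^*$ null and biorthogonal to $(e_{2n})$. Hence $Px=\sum_nh_n(x)e_{2n}$ is a bounded projection onto $Z=\overline{\operatorname{span}}\{e_{2n}\colon n\in\N\}$.

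Let $\|\cdot\|$ be a $C^k$-smooth norm on $X$, and define
$$\Phi(x)=\phi(\|x-Px\|)+\sum_{n=1}^\infty\phi(|h_n(x)|).$$
The sum is locally finite, $\phi$ vanishes near $0$, and the first term is invariant under translations by $Z$. Therefore $\Phi$ is $C^k$-smooth and LFC along $Z$ on all of $X$. It is convex and even, $\Phi(0)=0$, and $\{\Phi\leq1\}$ is bounded. By Lemma \ref{LemMink}, $X$ has an equivalent $C^k$-smooth norm which is LFC along $Z$.

Apply Theorem \ref{ThmA}, in the form proved above, to this norm. The resulting norm is still LFC along the infinite-dimensional subspace $Z$, so its ball has no extreme points. This proves (i).
\end{proof}

We turn to the hereditary result.

\begin{proof}[Proof of Theorem \ref{ThmD}]
Let $T\colon X\to c_0(\Gamma)$ be the operator given by the basis. For $x\neq0$ put
$$\nu(x)=\sum_{\gamma\in\Gamma}\phi\left(\frac{|f_\gamma(x)|}{\|Tx\|_\infty}\right)\geq1.$$
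The sum is locally finite, so $\nu$ is continuous, and it is constant on rays. By Lemma \ref{LemEdges}(i), applied to $E=T(Y)$, the function $\nu$ is unbounded on every infinite-dimensional subspace $Y$. We replace $\varepsilon$ by $\min\{\varepsilon,1/\nu\}$. Then $\varepsilon$ has infimum $0$ on the sphere of each such $Y$. A slice which contains a point of $Y$ intersects $Y$ in a slice of its unit ball. Consequently, the dentability statement in (i) will follow from (ii).

Define $\widetilde\varepsilon(x)=\varepsilon(x/\|x\|)/20$ if $\|x\|\geq1/2$, and $\widetilde\varepsilon(x)=1$ otherwise. Let $F$ be given by Proposition \ref{PropTree} for $\widetilde\varepsilon$, and put
$$\Phi(x)=\|x\|+\tfrac14\big(F(x)+F(-x)\big)\qquad(\|x\|<2).$$
By Lemma \ref{LemMink}, $\{\Phi\leq1\}$ is the ball of a regular norm $M$, and $\|\cdot\|\leq M\leq2\|\cdot\|$. For $0<\delta\leq1/4$ define
\begin{equation}
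\label{EqFinal}
\vertiii{x}=\|x\|+\delta M(x)+\delta|Tx|_\phi.
\end{equation}
Since $T$ is injective, the last summand is $C^\infty$-smooth and LFC on $X\setminus\{0\}$. Thus $\vertiii{\cdot}$ is regular, and
$$\|\cdot\|\leq\vertiii{\cdot}\leq(1+4\delta)\|\cdot\|\leq2\|\cdot\|.$$

To prove (ii), fix $x\in S_{\vertiii{\cdot}}$. Let $f$ be the derivative of $\vertiii{\cdot}$ at $x$, and write $\varepsilon_0=\varepsilon(x/\|x\|)$. Consider any sequence $(y_j)$ in $B_{\vertiii{\cdot}}\setminus\{0\}$ with $f(y_j)\to1$. Then $\vertiii{y_j}\to1$ and $\Delta_{\vertiii{\cdot}}(x,y_j)\to0$. By \eqref{EqFinal},
$$M(y_j)-M'(x)y_j=\Delta_M(x,y_j)\to0.$$
Put $x'=x/M(x)$ and $y_j'=y_j/M(y_j)$. Then $M'(x')y_j'\to1$ and $\Phi(x')=\Phi(y_j')=1$. By Lemma \ref{LemMink}, there is $\lambda>0$ with $\Phi'(x')=\lambda M'(x')$. Hence
$$\tfrac14\Delta_F(x',y_j')\leq\Delta_\Phi(x',y_j')=\lambda\big(1-M'(x')y_j'\big)\to0.$$
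Since $\|x'\|\geq1/2$, \eqref{EqLocate} gives $\limsup_j\|y_j'-x'\|\leq\varepsilon_0/20$. On the other hand,
$$\vertiii{x-\frac{y_j}{\vertiii{y_j}}}=\vertiii{\frac{x'}{\vertiii{x'}}-\frac{y_j'}{\vertiii{y_j'}}}\leq\frac{2\vertiii{x'-y_j'}}{\vertiii{x'}}\leq8\|x'-y_j'\|.$$
Therefore $\limsup_j\vertiii{x-y_j}\leq2\varepsilon_0/5$ for every such sequence. It follows that, for small $a>0$, all points of the slice $\{y\in B_{\vertiii{\cdot}}\colon f(y)>1-a\}$ are within $9\varepsilon_0/20$ of $x$. This slice contains $x$ and has diameter less than $\varepsilon_0$.

It remains to prove the second statement in (i). Let $Y$ be an infinite-dimensional closed subspace, and let $h\in Y$ with $|Th|_\phi=1$. Apply Lemma \ref{LemEdges} to $E=T(Y)$ and $w=Th$, and choose $y_n\in Y$ with $Ty_n=w+b_n$. Then $\liminf_n\vertiii{y_n}\geq\delta$. For $0<t\leq1$,
$$D(\vertiii{\cdot},y_n,h,t)\geq\delta\,D(|\cdot|_\phi,w+b_n,w,t)\longrightarrow\delta\,\frac{(1+t)+1-2}{t}=\delta.$$
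By Fact \ref{FactRho}(i), applied in $Y$, the restriction of $\vertiii{\cdot}$ to $Y$ is not uniformly G\^ateaux in the direction $h$. Every non-zero vector of $Y$ is a multiple of such an $h$.
\end{proof}

The constructions can be combined. In the case of $c_0(\Gamma)$ we obtain the following.

\begin{corollary}
Let $\Gamma$ be infinite and let $0<\theta<1$. There is an equivalent $C^\infty$-smooth LFC norm $\vertiii{\cdot}$ on $c_0(\Gamma)$ with $\rho(\vertiii{\cdot},h)\geq2\theta\vertiii{h}$ for all $h$, and with the following property. On every infinite-dimensional closed subspace, the norm is not uniformly G\^ateaux in any direction, and the unit ball is dentable and has no extreme points.
\end{corollary}
\begin{proof}
Apply Theorem \ref{ThmB} to $|\cdot|_\phi$ with a constant in $(\theta,1)$, and then apply Theorem \ref{ThmD} to the resulting norm. By Fact \ref{FactRho}(ii), passing to the norm \eqref{EqFinal} does not decrease $\rho$, so the estimate holds when $\delta$ is small. The restriction of an LFC norm to a subspace is LFC.
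\end{proof}

We finish by showing that Theorem \ref{ThmD}(ii) cannot be improved. The argument is a version of the one used in \cite{FWZ83} for LUR norms.

\begin{proposition}
\label{PropOptimal}
Let $M$ be an equivalent $C^2$-smooth norm on a Banach space $X$ which is not superreflexive. For $x\in S_M$, let $d(x)$ be the infimum of the diameters of the slices of $B_M$ which contain $x$. Then $d$ is locally bounded away from $0$.
\end{proposition}
\begin{proof}
We take $M$ as the starting norm. Let $x_0\in S_M$, and choose $0<r<1/3$ such that $M'$ is Lipschitz on $B(x_0,3r)$. Suppose that a slice $S=\{y\in B_M\colon f(y)>a\}$ of diameter less than $r$ meets $B(x_0,r)$. Then $S\subset B(x_0,2r)$. The function
$$b(y)=\phi\big(\tfrac32-M(y)\big)\,\phi\big(\tfrac12+f(y)-a\big)$$
is non-zero exactly on the non-empty set $\{M<1\}\cap\{f>a\}$, which is contained in $S$. It has a Lipschitz derivative on $B(x_0,3r)$ and vanishes outside $B(x_0,2r)$. Hence it is a bump with Lipschitz derivative, contrary to Theorem \ref{ThmKnown}(c). We conclude that $d\geq r$ on $S_M\cap B(x_0,r)$.
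\end{proof}

\end{document}
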